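\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\oD}{\overline{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\numberwithin{equation}{section}

\begin{document}

\title[A dichotomy for common hypercyclic functions]{A dichotomy for common hypercyclic entire functions of families of translation operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize the complex sequences $(\la_n)$, $|\la_n|\to+\infty$, for which some entire function $f$ has a dense set of translates $\{f(z+\la_nb):n=1,2,\ldots\}$ for every $b\neq0$. Such a function exists exactly when the annuli $\{r\le|z|\le2r\}$ contain arbitrarily large $1$-separated sets of terms of the sequence. Otherwise no function works for all $b$ in a line segment, or in any uniformly perfect set. This holds in any number of variables, and it contains the non-existence theorem of Costakis, Tsirivas and Vlachou as well as later results of Bayart. For sequences such as $(2^n)$ we also determine all the compact planar sets of parameters which admit a common hypercyclic function.
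\end{abstract}

\maketitle

\section{Introduction}

We write $\ch(\C^d)$ for the Fr\'echet space of entire functions of $d\ge1$ variables, in which convergence means uniform convergence on compact sets. Each $b\in\C^d$ acts on this space through the translation operator $T_bf(z)=f(z+b)$. The dynamics of these operators were first studied by Birkhoff \cite{Bir}, who found $f\in\ch(\C)$ whose translates $f(z+n)$, $n=1,2,\ldots$, approximate every entire function.

Birkhoff's function is the prototype of a hypercyclic vector. Given continuous linear operators $S_1,S_2,\ldots$ on a topological vector space $X$, one calls $x\in X$ \textit{hypercyclic} for $(S_n)$ when the vectors $S_nx$ are dense in $X$. The set of all such $x$ is denoted by $HC(\{S_n\})$. The book \cite{BM} gives an account of the theory.

Throughout the paper $\La=(\la_n)$ is a sequence of non-zero complex numbers with $|\la_n|\to+\infty$. For $B\subseteq\C^d\sm\{0\}$ we consider the set of \textit{common} hypercyclic functions
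\[
\cc(\La,B):=\bigcap_{b\in B}HC(\{T_{\la_nb}\}).
\]
For countable $B$ this set is non-empty by Baire's theorem. Costakis and Sambarino \cite{CS} proved that $\cc(\La,\C\sm\{0\})\neq\emptyset$ for $\la_n=n$, and Costakis \cite{Cos} asked whether the same is true of every $\La$. Costakis, Tsirivas and Vlachou \cite{CTV} showed that it is not: if $\liminf_n|\la_{n+1}|/|\la_n|>2$, then $\cc(\La,I)=\emptyset$ for each non-degenerate line segment $I\subseteq\C\sm\{0\}$. This leads to the following problem, see \cite[Section 5]{Tsi3}.

\smallskip
{\bf Question.} \textit{For which sequences $\La$ is $\cc(\La,\C\sm\{0\})$ non-empty?}
\smallskip

On the negative side, Bayart \cite{Bay} proved that this set is empty for increasing positive sequences with $\liminf_n\la_{n+1}/\la_n>1$, and his theorem covers all strongly continuous operator groups indexed by $\R^d$. On the positive side, the set is known to be residual under any one of the following hypotheses.
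\begin{itemize}
\item[(A)] The infimum of $\limsup_n|\mu_{n+1}/\mu_n|$ over all subsequences $(\mu_n)$ of $\La$ equals $1$ (Tsirivas \cite{Tsi1}).
\item[(B)] For every $M>0$ some subsequence $(\mu_n)$ satisfies $|\mu_{n+1}|-|\mu_n|>M$ for all $n$ and $\sum_n1/|\mu_n|=+\infty$ (Tsirivas \cite{Tsi2}).
\item[(SG)] $\La$ is positive and increasing, and for every $M>0$ there are $\rho>1$ and a subsequence $(\mu_n)$ with $\mu_{n+1}\ge\rho\mu_n$ and $\mu_n\sum_{k>n}1/\mu_k>M$ for all $n$ (Bayart \cite{Bay}).
\end{itemize}
In \cite{Tsi3} the divergence of the series in (B) is relaxed to
\[
\limsup_{n\to+\infty}|\mu_n|\sum_{k\ge n}\frac1{|\mu_k|}=+\infty,
\]
giving a condition called (C), but the parameter $b$ is then confined to a circle centered at $0$. In several variables, Bayart and Gauthier \cite{BG} obtained $\cc(\La,\C^d\sm\{0\})\neq\emptyset$ for $\la_n=n$.

We answer the Question completely. A set is \textit{$s$-separated} if any two of its points are at distance at least $s$. For $r>0$ let $N_\La(r)$ be the largest cardinality of a $1$-separated subset of $\{\la_n:r\le|\la_n|\le2r\}$. We call $\La$ \textit{thin} if
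\[
\sup_{r>0}N_\La(r)<+\infty,
\]
and \textit{thick} otherwise. On $\C^d$ we use the norm $|z|=\max_j|z_j|$, and $D(z,r)$, $\oD(z,r)$ are the corresponding open and closed balls. A non-empty compact set $K$ is \textit{uniformly perfect} if there are $c\in(0,1)$ and $r_*>0$ such that for all $x\in K$ and $0<r\le r_*$ some $y\in K$ satisfies $cr\le|x-y|\le r$. Examples are the connected compact sets with more than one point and the ternary Cantor set.

\begin{thm}\label{thm1}
Let $d\ge1$ and let $\La=(\la_n)$ be a sequence of non-zero complex numbers with $|\la_n|\to+\infty$.
\begin{itemize}
\item[(i)] If $\La$ is thin, then $\cc(\La,K)=\emptyset$ for every uniformly perfect set $K\subseteq\C^d\sm\{0\}$, in particular for every non-degenerate line segment.
\item[(ii)] If $\La$ is thick, then $\cc(\La,\C^d\sm\{0\})$ is $G_\de$ and dense in $\ch(\C^d)$.
\end{itemize}
\end{thm}

Thus thinness is necessary and sufficient for the conclusion of the main theorem of \cite{CTV}. Every sequence with $\liminf_n|\la_{n+1}|/|\la_n|>1$ is thin. So are the increasing enumerations of
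\[
\{2^k:k\ge1\}\cup\{3^k:k\ge1\}\quad\text{and}\quad\{2^k+j/k:1\le j\le k\},
\]
for which this lower limit equals $1$.

Each of (A), (B), (SG) forces $\La$ to be thick, whereas the increasing enumeration of
\[
\{k!+j:1\le j\le k\}
\]
is thick and satisfies none of the three. Here $k!$ may be replaced by any faster sequence, so no lower bound on the growth of $|\la_n|$ can exclude common hypercyclic functions. Condition (C) amounts to the thickness of the sequence of moduli $(|\la_n|)$; hence the circle in \cite{Tsi3} can be replaced by $\C\sm\{0\}$. However, the moduli do not decide the matter: the numbers $4^ke^{2\pi ij/k}$, $1\le j\le k$, form a thick sequence whose sequence of moduli is thin.

Part (i) will follow from a quantitative statement. The \textit{lower dimension} $\dim_LK$ of a non-empty compact set $K$, see \cite{Fra}, is the supremum of the $s\ge0$ for which there are $c,r_*>0$ such that, for all $x\in K$ and $0<t\le r\le r_*$,
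\begin{equation}\label{eq:low}
K\cap\oD(x,r)\ \text{has a $t$-separated subset with at least $c(r/t)^s$ points.}
\end{equation}
Hausdorff dimension is denoted by $\dim_H$.

\begin{thm}\label{thm2}
Let $\La$ be thin and let $K\subseteq\C^d\sm\{0\}$ be non-empty and compact. Then for every $f\in\ch(\C^d)$
\[
\dim_H\{b\in K:f\notin HC(\{T_{\la_nb}\})\}\ge\dim_LK.
\]
\end{thm}

In particular, the exceptional parameters of any $f$ have dimension $1$ in each segment and $2d$ in each ball.

Our next result shows that uniform perfectness is the right hypothesis in Theorem \ref{thm1}. We say that $\La$ has \textit{bounded ratios} if there is $M>1$ such that every annulus $\{r\le|z|\le Mr\}$, $r\ge1$, contains a term of $\La$.

\begin{thm}\label{thm3}
Let $d=1$ and let $\La$ be thin.
\begin{itemize}
\item[(i)] Suppose that $\La$ has bounded ratios and that $B\subseteq\C\sm\{0\}$ is $\sigma$-compact. Then $\cc(\La,B)\neq\emptyset$ if and only if $B$ has no uniformly perfect subset. In that case $\cc(\La,B)$ is $G_\de$ and dense.
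\item[(ii)] If $\La$ does not have bounded ratios, then $\cc(\La,K)=\emptyset$ for some compact set $K\subseteq[1,2]$ with no uniformly perfect subset.
\end{itemize}
\end{thm}

Compact sets without uniformly perfect subsets were studied by Stankewitz, Sugawa and Sumi \cite{SSS}, who constructed one of Hausdorff dimension $2$. So, for $\la_n=q^n$ with $|q|>1$, some compact parameter set of dimension $2$ admits a common hypercyclic function, while a translate of the ternary Cantor set does not.

Finally, the dichotomy persists in the setting of \cite{Bay}. An operator group $(S_a)_{a\in\R^d}$ on $X$ has Bayart's \textit{uniform mixing property} if for all non-empty open sets $U,V\subseteq X$ there is $C>0$ such that, whenever $E\subseteq\R^d\sm\{0\}$ is finite and $E\cup\{0\}$ is $C$-separated, some $x\in U$ satisfies $S_ax\in V$ for all $a\in E$.

\begin{thm}\label{thm4}
Let $(S_a)_{a\in\R^d}$ be a strongly continuous operator group on a separable $F$-space $X\neq\{0\}$, and suppose that the numbers $\la_n$ are real. If $\La$ is thin, then $\bigcap_{a\neq0}HC(\{S_{\la_na}\})$ is empty. If $\La$ is thick and the group has the uniform mixing property, then this set is $G_\de$ and dense in $X$.
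\end{thm}

Several of our tools come from earlier work. The reduction of existence to a covering problem follows \cite{CS}, \cite{Tsi1} and especially \cite{Bay}. In those papers the coverings are explicit. Ours are random, and we obtain them from the local lemma, much as Erd\H{o}s and Lov\'asz \cite{EL} obtained colorings in which every translate of a large finite set receives all colors. Non-existence starts from the observation of \cite{CTV} that two translates of $f$ which approximate a suitable function come from points that are either close or very far apart. We combine it with a nested construction of the kind used for lacunary sequences in Diophantine approximation \cite{Pol}, \cite{dM}, \cite{BFK}. Theorem \ref{thm3}(i) was suggested by the duality between absolute winning sets and diffuse sets in \cite[Section 4]{BHNS}, although its proof uses no games.

\section{Some combinatorial lemmas for separated sets}

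The cardinality of a set $A$ is written $\#A$. We call $E\subseteq\C^d$ \textit{lexicographically $R$-separated} if any two distinct points $u,v\in E$ satisfy $|u_j-v_j|\ge R$, where $j$ is the first index with $u_j\neq v_j$. Such a set is $R$-separated, and for $d=1$ the two notions agree. The stronger notion will allow us to use only the one-variable theorem of Runge.

Let $K\subseteq\C^d\sm\{0\}$ be compact. We say that $(\La,K)$ has the \textit{covering property} if, whenever $0<\e\le1\le R$, there is a finite set $E\subseteq\C^d\sm\{0\}$ such that
\begin{itemize}
\item $E\cup\{0\}$ is lexicographically $R$-separated;
\item for every $b\in K$ there are $n\in\N$ and $u\in E$ with $|\la_nb-u|<\e$.
\end{itemize}
In this section we verify this property in two situations.

\subsection{Thick sequences}

We need two standard facts, see \cite[Chapter 5 and Appendix A]{AS}.

\smallskip
\textit{The Lov\'asz local lemma.} Consider finitely many events of probability at most $q$, each of which is mutually independent of all but at most $\Delta$ of the others. If $eq(\Delta+1)\le1$, then with positive probability none of them occurs.

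\smallskip
\textit{Chernoff's inequality.} A binomial random variable $Y$ with mean $y$ satisfies $\mathbb{P}(Y<y/2)\le e^{-y/8}$.

\smallskip
For a vertex $v$ of a graph $G$, let $G[v]$ consist of $v$ and its neighbors.

\begin{lem}\label{L1}
For every $m\in\N$ and $\theta\in(0,1]$ there is $N_0(m,\theta)\in\N$ such that the following holds for all $N\ge N_0(m,\theta)$. Let $G$ be a graph, possibly infinite, with $\#G[v]=m$ for every vertex $v$. Let $(A_x)_{x\in X}$ be a finite family of sets of vertices such that:
\begin{itemize}
\item[(a)] $\theta N\le\#A_x\le N$ for every $x$;
\item[(b)] $G[u]\cap G[v]=\emptyset$ whenever $u\neq v$ belong to the same $A_x$;
\item[(c)] each vertex belongs to $A_x$ for at most $N$ indices $x$.
\end{itemize}
Then there is a finite set $S$ of pairwise non-adjacent vertices with
\[
\#(S\cap A_x)\ge2^{-m-1}\theta N\quad\text{for every}\ x\in X.
\]
\end{lem}

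\begin{proof}
Put $C_x:=\bigcup_{v\in A_x}G[v]$, and toss independent fair coins at the vertices of the finite set $\bigcup_xC_x$. Let $S$ be the set of those $v\in\bigcup_xA_x$ for which $v$ shows heads and all other vertices of $G[v]$ show tails. No two vertices of $S$ are adjacent.

Each $v\in A_x$ belongs to $S$ with probability $2^{-m}$. By (b), the variable $\#(S\cap A_x)$ is binomial, and by (a) its mean is at least $2^{-m}\theta N$. Hence the event
\[
\Omega_x:=\{\#(S\cap A_x)<2^{-m-1}\theta N\}
\]
has probability at most $\exp(-2^{-m-3}\theta N)$.

The event $\Omega_x$ depends only on the coins in $C_x$, so it is mutually independent of the events $\Omega_y$ with $C_x\cap C_y=\emptyset$. If $C_x\cap C_y\neq\emptyset$, then $A_y$ meets $\bigcup_{u\in C_x}G[u]$, a set with at most $m^2N$ elements. By (c) this happens for at most $m^2N^2$ indices $y$. The local lemma applies as soon as
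\[
e\,(m^2N^2+1)\exp(-2^{-m-3}\theta N)\le1,
\]
and this is true for all $N$ beyond a bound depending only on $m$ and $\theta$.
\end{proof}

The essential feature of the next lemma is that $N$ depends neither on $r$ nor on $K$.

\begin{lem}\label{L2}
Given $d\ge1$ and $0<\e\le1\le R$, there is $N\in\N$ with the following property. Let $r>0$, let $\mu_1,\ldots,\mu_N\in\C$ satisfy $r\le|\mu_k|\le2r$, and let $K\subseteq\C^d$ be a non-empty bounded set such that
\begin{equation}\label{eq:sep}
|(\mu_k-\mu_l)b_1|\ge4R\quad\text{for all}\ b=(b_1,\ldots,b_d)\in K\ \text{and}\ k\neq l.
\end{equation}
Then there is a finite, lexicographically $R$-separated set $E\subseteq\C^d$ such that every $b\in K$ satisfies $|\mu_kb-u|<\e$ for some $k$ and some $u\in E$.
\end{lem}

\begin{proof}
Set $\de:=\e/8$ and $\Gamma:=\de(\Z+i\Z)$. Define
\[
m:=\#\{w\in\Gamma:|w|<R\},\quad\theta_j:=2^{-(m+1)j},\quad N:=\max_{0\le j<d}N_0(m,\theta_j).
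\]

We first make the problem discrete. For $h>0$, let $[z]_h$ be obtained from $z\in\C^j$ by rounding the real and imaginary parts of all coordinates down to multiples of $h$. Then $|z-[z]_h|<\sqrt2h$, and $[z]_h=[w]_h$ implies $|z-w|<\sqrt2h$. Take $h:=2\de/r$. The set $X_d:=\{[b]_h:b\in K\}$ is finite; let $X_j\subseteq\C^j$ be its projection on the first $j$ coordinates. For $1\le k\le N$ define
\[
\phi_k(x):=[\mu_kx]_\de\in\Gamma^j,\qquad x\in X_j.
\]
For $b\in K$ we have
\begin{equation}\label{eq:round}
|\mu_kb-\phi_k([b]_h)|<2r\sqrt2h+\sqrt2\de=5\sqrt2\de<\e.
\end{equation}
Moreover, for $1\le j\le d$:
\begin{itemize}
\item[(1)] If $x\in X_j$ and $k\neq l$, then $|\phi_k(x)-\phi_l(x)|>2R$. Indeed, by (\ref{eq:sep}) and (\ref{eq:round}) the first coordinates differ by more than $4R-2\e$.
\item[(2)] Each $\phi_k$ is injective on $X_j$. Indeed, distinct $x,y\in X_j$ satisfy $|\mu_kx-\mu_ky|\ge rh=2\de$.
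\end{itemize}

We now construct, for $j=0,\ldots,d$, finite lexicographically $R$-separated sets $E_j\subseteq\Gamma^j$ such that
\begin{equation}\label{eq:ind}
\#\{k:\phi_k(x)\in E_j\}\ge\theta_jN\quad\text{for every}\ x\in X_j.
\end{equation}
For $j=0$ we let $X_0=\Gamma^0=E_0$ consist of the empty tuple, and (\ref{eq:ind}) is trivial. Let $1\le j\le d$ and assume that $E_{j-1}$ is given. A prime will denote deletion of the last coordinate, so that $\phi_k(x)'=\phi_k(x')$. Let $G$ be the graph on $E_{j-1}\times\Gamma$ in which $u$ and $v$ are adjacent when
\[
u'=v'\quad\text{and}\quad0<|u_j-v_j|<R.
\]
Every $G[v]$ has $m$ elements and is contained in $D(v,R)$. For $x\in X_j$ put
\[
A_x:=\{\phi_k(x):1\le k\le N,\ \phi_k(x')\in E_{j-1}\}.
\]
Condition (a) of Lemma \ref{L1}, with $\theta=\theta_{j-1}$, follows from (1) and the inductive hypothesis. Condition (b) follows from (1), and (c) from (2). Let $E_j$ be the set $S$ given by that lemma; it satisfies (\ref{eq:ind}). Consider distinct $u,v\in E_j$. If $u'\neq v'$, then the first coordinates in which they differ are at least $R$ apart, because $u',v'\in E_{j-1}$. If $u'=v'$, then $|u_j-v_j|\ge R$, because $u$ and $v$ are not adjacent. This finishes the induction.

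Since $\theta_dN>0$, relations (\ref{eq:round}) and (\ref{eq:ind}) show that $E:=E_d$ is as required.
\end{proof}

\begin{cor}\label{C1}
Let $\La$ be thick and let $K\subseteq\C^d$ be a non-empty compact set with $b_1\neq0$ for all $b\in K$. Then $(\La,K)$ has the covering property.
\end{cor}

\begin{proof}
Let $0<\e\le1\le R$ and take $N$ from Lemma \ref{L2}. Put $\alpha:=\min_{b\in K}|b_1|$ and $s:=4R/\alpha$. By comparing areas, a disk of radius $t$ contains at most $(2t+1)^2$ points of a $1$-separated set. In particular $N_\La$ is bounded on $(0,s]$, so there is $r\ge s$ with $N_\La(r)\ge(2s+1)^2N$. Take a $1$-separated set realizing $N_\La(r)$, and a maximal $s$-separated subset of it. By the same area bound this subset has at least $N$ elements. Choose $N$ of them and call them $\mu_1,\ldots,\mu_N$.

These terms of $\La$ satisfy (\ref{eq:sep}). Let $E$ be given by Lemma \ref{L2}, and keep only those of its points that are at distance less than $\e$ from $\bigcup_k\mu_kK$. Each remaining point $u$ has $|u_1|\ge r\alpha-\e\ge R$. Therefore $0\notin E$, and $E\cup\{0\}$ is lexicographically $R$-separated.
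\end{proof}

\subsection{Uniformly perfect sets}

The first lemma of this subsection is well known, see \cite{Fra}. We include the short proof.

\begin{lem}\label{L3}
A uniformly perfect set $K\subseteq\C^d$ has $\dim_LK>0$.
\end{lem}

\begin{proof}
Let $c,r_*$ be the constants in the definition of uniform perfectness, and put $\gamma:=c/6$. Given $x\in K$ and $0<r\le r_*$, choose $y\in K$ with $cr/2\le|x-y|\le r/2$. The balls $\oD(x,\gamma r)$ and $\oD(y,\gamma r)$ lie in $\oD(x,r)$ and are at least $\gamma r$ apart. Repeating this splitting $l$ times, we obtain a $\gamma^lr$-separated subset of $K\cap\oD(x,r)$ with $2^l$ points. For $0<t\le r$ choose $l\ge0$ with $\gamma^{l+1}<t/r\le\gamma^l$. Then $2^l\ge\frac12(r/t)^s$, where $s=\log2/\log(1/\gamma)$.
\end{proof}

\begin{lem}\label{L4}
Let $\La$ have bounded ratios and let $K\subseteq\C\sm\{0\}$ be a non-empty compact set with no uniformly perfect subset. Then $(\La,K)$ has the covering property.
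\end{lem}

\begin{proof}
Let $0<\e\le1\le R$. Let $\alpha$ and $\beta$ be the minimum and the maximum of $|b|$ on $K$, and put $q:=2\beta/\alpha\ge2$. With $M$ as in the definition of bounded ratios, we can choose terms $\mu_1,\mu_2,\ldots$ of $\La$ such that
\[
|\mu_1|\ge\max\{1,R/\alpha\},\qquad q\le|\mu_{k+1}/\mu_k|\le qM.
\]
For $l>k$ we have $|\mu_l|\alpha-|\mu_k|\beta\ge|\mu_k|\beta\ge R$. Hence
\begin{equation}\label{eq:apart}
\text{the sets}\ \{0\},\ \mu_1K,\ \mu_2K,\ldots\ \text{are at mutual distance at least}\ R.
\end{equation}
Put $t_k:=1/|\mu_k|$. For a compact set $P\subseteq\C$ define
\[
\Phi_k(P):=\{x\in P:\e t_k\le|x-y|\le Rt_k\ \text{for some}\ y\in P\}.
\]
This is a compact subset of $P$, and it increases with $P$. For $m\in\N$ let
\[
P^m_m:=K,\qquad P^m_k:=\Phi_k(P^m_{k+1})\quad(k=m-1,\ldots,1).
\]
Since $\Phi_m(K)\subseteq K$, we have $P^{m+1}_k\subseteq P^m_k$ for all $k\le m$.

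\smallskip
\textbf{Case I:} $P^m_1=\emptyset$ for some $m$. Then $K$ is the union of the sets $Y_k:=P^m_{k+1}\sm P^m_k$, $1\le k<m$. By the definition of $\Phi_k$, the distance between two points of $Y_k$ is either less than $\e t_k$ or greater than $Rt_k$. Let $F_k$ be a maximal $\e t_k$-separated subset of $Y_k$. It is finite and $Rt_k$-separated, and every point of $Y_k$ is at distance less than $\e t_k$ from it. In view of (\ref{eq:apart}), the set $E:=\bigcup_{k<m}\mu_kF_k$ meets both requirements of the covering property.

\smallskip
\textbf{Case II:} $P^m_1\neq\emptyset$ for every $m$. We show that this is impossible. Let $P_k:=\bigcap_{m\ge k}P^m_k$. Then $P_k\subseteq P_{k+1}$, and $P_1\neq\emptyset$ by compactness. If $x\in P_k$, the compact sets
\[
\{y\in P^m_{k+1}:\e t_k\le|x-y|\le Rt_k\},\qquad m>k,
\]
are non-empty and decreasing. So there is $y_k(x)\in P_{k+1}$ with
\[
\e t_k\le|x-y_k(x)|\le Rt_k.
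\]
Let $Z_1$ consist of one point of $P_1$, and define the finite sets
\[
Z_{k+1}:=Z_k\cup\{y_k(x):x\in Z_k\}\subseteq P_{k+1}.
\]
Let $Z\subseteq K$ be the closure of $\bigcup_kZ_k$. Every point of $Z$ is at distance at most $R\sum_{l\ge k}t_l\le2Rt_k$ from $Z_k$.

Let $z\in Z$ and $0<r\le3Rt_1$. If $k$ is the least index with $3Rt_k\le r$, then $r\le3RqMt_k$. Choose $x\in Z_k$ with $|x-z|\le2Rt_k$. Both $x$ and $y_k(x)$ belong to $Z\cap\oD(z,r)$, and the distance from $z$ to one of them is at least
\[
\frac{\e t_k}{2}\ge\frac{\e}{6RqM}\,r.
\]
Thus $Z$ is a uniformly perfect subset of $K$, contrary to the hypothesis.
\end{proof}

\section{Four lemmas on translates}

We now pass from separated sets to entire functions. The first two lemmas serve for existence and the last two for non-existence. We shall use freely that $(a,f)\mapsto T_af$ is continuous on $\C^d\times\ch(\C^d)$.

\begin{lem}\label{L5}
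Let $\rho,\eta>0$, let $F\subseteq\C^d$ be finite and lexicographically $3\rho$-separated, and let $g_u\in\ch(\C^d)$ for $u\in F$. Then there is $f\in\ch(\C^d)$ with $|f-g_u|<\eta$ on $\oD(u,\rho)$ for every $u\in F$.
\end{lem}

\begin{proof}
It is enough to treat constant functions $g_u$. Indeed, that case provides entire functions $p_u$ as close as we wish to $1$ on $\oD(u,\rho)$ and to $0$ on the other balls, and then $f=\sum_up_ug_u$ settles the general case.

We use induction on $d$. For $d=1$ the closed disks are pairwise disjoint, so their union has connected complement and Runge's theorem applies. Let $d>1$. The set $A$ of first coordinates of points of $F$ is $3\rho$-separated. For $a\in A$, the set $F_a:=\{w\in\C^{d-1}:(a,w)\in F\}$ is lexicographically $3\rho$-separated. Hence there is $h_a\in\ch(\C^{d-1})$ which differs from the constant $g_{(a,w)}$ by less than $\eta/2$ on $\oD(w,\rho)$, for every $w\in F_a$. With the $h_a$ fixed, take
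\[
f(z):=\sum_{a\in A}q_a(z_1)h_a(z_2,\ldots,z_d),
\]
where the polynomial $q_a$, given by Runge's theorem, is close to $1$ on $\oD(a,\rho)$ and close to $0$ on the disks of radius $\rho$ about the other points of $A$. The functions $h_a$ are bounded on compact sets, so $f$ has the required property once these approximations are good enough.
\end{proof}

The next lemma adapts the covering criterion of \cite[Section 2]{Bay}.

\begin{lem}\label{L6}
Let $K\subseteq\C^d\sm\{0\}$ be compact. If $(\La,K)$ has the covering property, then $\cc(\La,K)$ is $G_\de$ and dense in $\ch(\C^d)$.
\end{lem}

\begin{proof}
For a non-empty open set $V\subseteq\ch(\C^d)$ let
\[
O(V):=\{f:\text{for every}\ b\in K\ \text{there is}\ n\ \text{with}\ T_{\la_nb}f\in V\}.
\]
The pairs $(b,f)$ such that $T_{\la_nb}f\in V$ for some $n$ form an open set and $K$ is compact, so $O(V)$ is open. The set $\cc(\La,K)$ is the intersection of the $O(V)$, as $V$ runs through a countable base. By Baire's theorem it remains to show that $O(V)$ meets each non-empty open set $U$.

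By continuity there are $\e\in(0,1]$ and a non-empty open set $V'$ with $T_a(V')\subseteq V$ for $|a|<\e$. Pick $h\in U$ and $g\in V'$. Choose $\rho\ge1$ and $\eta>0$ so that every entire function within $\eta$ of $h$ on $\oD(0,\rho)$ belongs to $U$, and likewise for $g$ and $V'$. Let $E$ be given by the covering property for $\e$ and $R=3\rho$. Apply Lemma \ref{L5} to $F=E\cup\{0\}$, with $g_0=h$ and $g_u=T_{-u}g$ for $u\in E$. We obtain
\begin{equation}\label{eq:mix}
f\in U\quad\text{with}\quad T_uf\in V'\ \text{for all}\ u\in E.
\end{equation}
Given $b\in K$, choose $n$ and $u\in E$ with $|\la_nb-u|<\e$. Then $T_{\la_nb}f=T_{\la_nb-u}(T_uf)\in V$. Thus $f\in O(V)\cap U$.
\end{proof}

The following is a qualitative form of \cite[Lemma 3.1]{CTV}.

\begin{lem}\label{L7}
For every $R>1$ there is a non-empty open set $U\subseteq\ch(\C^d)$ such that, for all $f\in\ch(\C^d)$ and $w,\widetilde w\in\C^d$ with $T_wf,T_{\widetilde w}f\in U$,
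\[
\text{either}\quad|w-\widetilde w|<1\quad\text{or}\quad|w-\widetilde w|>R.
\]
\end{lem}

\begin{proof}
The function $g(z)=z_1^2+\cdots+z_d^2$ satisfies $T_ag\neq g$ for every $a\neq0$. Suppose that no open neighborhood of $g$ has the stated property. Since $T_wf=T_{w-\widetilde w}(T_{\widetilde w}f)$, there are then functions $h_l\to g$ and vectors $a_l$ with $1\le|a_l|\le R$ and $T_{a_l}h_l\to g$. A limit point $a$ of $(a_l)$ is non-zero and satisfies $T_ag=g$, which is impossible.
\end{proof}

\begin{lem}\label{L8}
Let $\La$ be thin and $L:=\sup_rN_\La(r)$. Let $\beta\ge1$ and $m\in\N$, and put
\[
Q:=2^m,\qquad r_k:=3\beta Q^{-k}\quad(k\ge0).
\]
For every $f\in\ch(\C^d)$ there are sets $W_1,W_2,\ldots\subseteq\C^d$ such that:
\begin{itemize}
\item[(a)] for all $k\ge1$ and $x\in\C^d$, the set $W_k\cap\oD(x,r_{k-1})$ is a union of at most $Lm$ sets of diameter at most $r_k$;
\item[(b)] $W_k=\emptyset$ if no term of $\La$ satisfies $Q^k\le|\la_n|<Q^{k+1}$;
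\item[(c)] if $|b|\le\beta$ and $b\notin W_k$ for all large $k$, then $f\notin HC(\{T_{\la_nb}\})$.
\end{itemize}
\end{lem}

\begin{proof}
Take $U$ from Lemma \ref{L7} with $R:=6\beta Q^2+2\beta$. Define
\begin{align*}
\La_k&:=\{\la_n:Q^k\le|\la_n|<Q^{k+1}\},\\
W_k&:=\{b\in\oD(0,\beta):T_{\la b}f\in U\ \text{for some}\ \la\in\La_k\}.
\end{align*}
Property (b) is clear. In the situation of (c) we have $T_{\la_nb}f\in U$ for only finitely many $n$, because $|\la_n|\to+\infty$. Since $\ch(\C^d)$ has no isolated points, $f$ is not hypercyclic.

To prove (a), let $F$ be a maximal $1$-separated subset of $\La_k$. The set $\La_k$ is covered by $m$ annuli of the form $\{r\le|z|\le2r\}$, so $\#F\le Lm$. For $\mu\in F$, let $Y_\mu$ be the set of $b\in\oD(0,\beta)\cap\oD(x,r_{k-1})$ such that $T_{\la b}f\in U$ for some $\la\in\La_k$ with $|\la-\mu|<1$. By the maximality of $F$, the union of the sets $Y_\mu$ is $W_k\cap\oD(x,r_{k-1})$.

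Let $b,\widetilde b\in Y_\mu$, with corresponding terms $\la,\widetilde\la$. Then
\begin{equation}\label{eq:err}
\big|(\la b-\widetilde\la\widetilde b)-\mu(b-\widetilde b)\big|\le2\beta.
\end{equation}
As $|\mu(b-\widetilde b)|\le2Q^{k+1}r_{k-1}=6\beta Q^2$, we get $|\la b-\widetilde\la\widetilde b|\le R$. The choice of $U$ then forces $|\la b-\widetilde\la\widetilde b|<1$. Using (\ref{eq:err}) once more, we conclude that
\[
|b-\widetilde b|\le\frac{1+2\beta}{|\mu|}\le r_k.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $\dim_LK>0$. Fix $f\in\ch(\C^d)$ and $0<s<\dim_LK$, and let $c,r_*$ be such that (\ref{eq:low}) holds. Choose $\beta\ge1$ with $K\subseteq\oD(0,\beta)$. We use the notation of Lemma \ref{L8}, with $m\ge3$ so large that
\[
p:=\lfloor c(Q/8)^s\rfloor-Lm\ge2.
\]
Fix $k_0$ with $r_{k_0}\le r_*$. For each $k\ge k_0$ we construct a family $\cb_k$ of $p^{k-k_0}$ closed balls of radius $r_k$, centered in $K$ and at mutual distance at least $2r_k$.

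Let $\cb_{k_0}$ consist of one such ball. Let $k>k_0$ and $\oD(x,r_{k-1})\in\cb_{k-1}$. Apply (\ref{eq:low}) with $r=r_{k-1}/2$ and $t=4r_k$, noting that $r/t=Q/8\ge1$. We obtain a $4r_k$-separated subset of $K\cap\oD(x,r_{k-1}/2)$ with at least $c(Q/8)^s$ points. The closed balls of radius $r_k$ about these points lie in $\oD(x,r_{k-1})$ and are at least $2r_k$ apart, so a set of diameter at most $r_k$ meets at most one of them. By Lemma \ref{L8}(a), at most $Lm$ of them meet $W_k$. We select $p$ of them which miss $W_k$. Doing so in every ball of $\cb_{k-1}$ defines $\cb_k$.

Let $Z$ be the set of points which belong to a ball of $\cb_k$ for every $k\ge k_0$. It is non-empty and compact. It lies in $K$, since the centers lie in $K$ and $r_k\to0$. It misses $W_k$ for every $k>k_0$, so by Lemma \ref{L8}(c)
\[
Z\subseteq\{b\in K:f\notin HC(\{T_{\la_nb}\})\}.
\]

Let $\nu$ be the probability measure on $Z$ which gives mass $p^{k_0-k}$ to each ball of $\cb_k$, and put $\sigma:=\log p/\log Q$. A Borel set $A$ whose diameter $t$ satisfies $r_{k+1}<t\le r_k$, $k\ge k_0$, meets at most one ball of $\cb_k$. Therefore
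\[
\nu(A)\le p^{k_0-k}=p^{k_0+1}\Big(\frac{r_{k+1}}{3\beta}\Big)^{\sigma}\le p^{k_0+1}t^{\sigma}.
\]
By the mass distribution principle \cite[Chapter 4]{Fal}, $\dim_HZ\ge\sigma$. Now $\sigma\to s$ as $m\to+\infty$, and $s<\dim_LK$ was arbitrary. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) By Lemma \ref{L3} and Theorem \ref{thm2}, for every $f$ the set of $b\in K$ with $f\notin HC(\{T_{\la_nb}\})$ has positive Hausdorff dimension. In particular it is non-empty, so $f\notin\cc(\La,K)$.

(ii) The set $\C^d\sm\{0\}$ is the union of the compact sets
\[
K_{j,l}:=\{b\in\C^d:|b|\le l,\ |b_j|\ge1/l\},\qquad1\le j\le d,\ l\in\N.
\]
By Corollary \ref{C1} and Lemma \ref{L6}, each $\cc(\La,K_{1,l})$ is $G_\de$ and dense. A permutation of the variables gives the same for each $\cc(\La,K_{j,l})$. By Baire's theorem the intersection of these countably many sets is $G_\de$ and dense.
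\end{proof}

\section{Proof of Theorem \ref{thm3}}

(i) If $B$ has a uniformly perfect subset, then $\cc(\La,B)=\emptyset$ by Theorem \ref{thm1}(i). Otherwise $B$ is a countable union of compact sets to which Lemmas \ref{L4} and \ref{L6} apply, and Baire's theorem shows that $\cc(\La,B)$ is $G_\de$ and dense.

(ii) We use the notation of Lemma \ref{L8} with $\beta=2$, so that $r_k=6Q^{-k}$, and we take $m$ so large that $Q-1\ge18Lm$. Let $J$ be the set of $k\ge1$ such that $Q^k\le|\la_n|<Q^{k+1}$ for some $n$. Consider the compact set
\[
K:=\Big\{1+\sum_{k\in J}3a_kr_k:\ a_k\in\{0,1,\ldots,Lm\}\Big\}.
\]
For every $k\ge0$ we have
\[
\sum_{l>k}3Lm\,r_l=\frac{3Lm}{Q-1}\,r_k\le\frac{r_k}{6}.
\]
Taking $k=0$ gives $K\subseteq[1,2]$. The same estimate shows that if the digit sequences of $b,\widetilde b\in K$ first differ at the index $k\in J$, then
\begin{equation}\label{eq:dig}
r_k<|b-\widetilde b|\le r_{k-1}.
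\end{equation}

Since $\La$ does not have bounded ratios, $\N\sm J$ contains blocks $\{k,\ldots,k+l-1\}$ with both $k$ and $l$ arbitrarily large. For such a block, (\ref{eq:dig}) shows that no distance between points of $K$ lies in $(Q^{-l}r_{k-1},r_{k-1}]$. Hence $K$ has no uniformly perfect subset.

Now let $f\in\ch(\C)$ and take the sets $W_k$ from Lemma \ref{L8}. We choose the digits $a_k$, $k\in J$, one after the other. Suppose that those preceding $a_k$ have been chosen. By (\ref{eq:dig}), the points of $K$ with these initial digits lie in a closed disk of radius $r_{k-1}$. They fall into $Lm+1$ classes according to the value of $a_k$, and a set of diameter at most $r_k$ meets at most one class. By Lemma \ref{L8}(a) some class misses $W_k$, and we choose $a_k$ accordingly.

The resulting point $b\in K$ lies outside $W_k$ for all $k\in J$, and $W_k=\emptyset$ for $k\notin J$ by Lemma \ref{L8}(b). By Lemma \ref{L8}(c), $f\notin HC(\{T_{\la_nb}\})$. As $f$ was arbitrary, $\cc(\La,K)=\emptyset$. \qed

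\section{Proof of Theorem \ref{thm4}}

By the uniform boundedness principle, $(a,x)\mapsto S_ax$ is continuous on $\R^d\times X$. We regard $\R^d$ as a subset of $\C^d$; the uniform mixing property does not depend on the choice of norm.

Let $\La$ be thin and suppose that $x$ is a common hypercyclic vector. Fix $v\in\R^d\sm\{0\}$. The orbit of $x$ under the group $(S_{tv})_{t\in\R}$ is dense. Hence $S_{tv}x\neq x$ for all $t\neq0$: otherwise this orbit would be compact, and so would $X\neq\{0\}$. The proof of Lemma \ref{L7} uses only joint continuity, metrizability and one vector without non-zero periods. It therefore applies to $(S_{tv})_{t\in\R}$, with $g=x$. The proofs of Lemma \ref{L8} and Theorem \ref{thm2} use nothing about the space and the operators except Lemma \ref{L7} and the absence of isolated points. Carrying them out with parameters in $\R$, with $f=x$ and with $K=[1,2]$, we find $t\in[1,2]$ such that $x\notin HC(\{S_{\la_ntv}\})$. This is a contradiction.

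Now let $\La$ be thick and let the group have the uniform mixing property. As in the proof of Theorem \ref{thm1}(ii), it suffices to treat a non-empty compact set $K\subseteq\R^d$ on which the first coordinate does not vanish. We follow the proof of Lemma \ref{L6}, in which entire functions were needed only to produce (\ref{eq:mix}). Let $U$, $V'$, $\e$ be as there, and let $C$ be the uniform mixing constant of the pair $U,V'$. Take $E$ from Corollary \ref{C1} with $R=C+2$, and put
\[
E':=\{\operatorname{Re}u:u\in E,\ |\operatorname{Im}u|<\e\}\subseteq\R^d.
\]
Each retained point has been moved by less than $1$, so $0\notin E'$ and $E'\cup\{0\}$ is $C$-separated. For $b\in K$ there are $n$ and $u\in E$ with $|\la_nb-u|<\e$. Since $\la_nb$ is real, we have $|\operatorname{Im}u|<\e$ and $|\la_nb-\operatorname{Re}u|<\e$. The uniform mixing property gives $x\in U$ with $S_ax\in V'$ for all $a\in E'$. This is (\ref{eq:mix}) with $E'$ in place of $E$, and the proof ends as in Lemma \ref{L6}. \qed

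\end{document}
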